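# Urn redistribution on regular graphs: an optimal mean-field rate, uniformity in time, and heavy load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Robert proved a mean-field limit for urns that redistribute all their balls to their neighbours. Their theorem has no rate, holds on bounded time intervals, and requires exponential moments and a circulant graph with small second neighbourhoods. We prove it on every regular graph of diverging degree $h$, using only a first moment. With four moments we obtain the optimal rate $h^{-1/2}$. For the power of $d$ choices on expanders, we obtain the rate $(\log h)^{3/2}h^{-1/2}$ uniformly in time and at equilibrium, for every load. We also give a non-asymptotic error bound for their finite support phenomenon, which they left open.

## 1. Model and results

### 1.1 The model

Let $G$ be a finite simple $h$-regular graph on a set $V$ of $N$ urns. Let $P$ be its adjacency matrix divided by $h$. For $f\in\mathbb R^V$ put
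$$\langle f\rangle=N^{-1}\sum_i f_i,\qquad \|f\|=\langle f^2\rangle^{1/2}.$$
Products and powers of vectors are coordinatewise. The matrix $P$ also acts on families of measures or sequences indexed by $V$.

Urn $k$ holds $L_k(t)\in\mathbb N=\{0,1,\dots\}$ balls and has an independent rate-one Poisson clock. When this clock rings, the urn is emptied. Each of its balls goes independently to a neighbour $j$ with probability $p_{kj}(L(t-))$. The *local empirical distribution* at $k$ is $\Lambda_k=\sum_jP_{kj}\delta_{L_j}$.

For a law $\sigma$ on $\mathbb N$ write $\bar\sigma(n)=\sigma([n,\infty))$. We use the Wasserstein distance
$$W(\sigma,\sigma')=\sum_{n\ge1}|\bar\sigma(n)-\bar\sigma'(n)|.$$
It dominates both the total variation distance $\mathrm{tv}$ and the difference of the means.

**Assumption (A).** There are constants $B,\delta$ and a function $\Psi(\sigma,n)\in[0,B]$ such that
$$\sum_n\sigma(n)\Psi(\sigma,n)=1,\qquad |\Psi(\sigma,n)-\Psi(\sigma',n)|\le B\,\mathrm{tv}(\sigma,\sigma'),$$
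and, in every state and for all neighbours $k,j$,
$$hp_{kj}\le B,\qquad |hp_{kj}-\Psi(\Lambda_k,L_j)|\le\delta .$$

The allocation assumption of [1] gives (A) with $B,\Psi$ fixed and $\delta\to0$.

Let $\pi_0$ have mean $\beta>0$. Let $\pi_t$ be the law of the McKean–Vlasov process started from $\pi_0$. This process jumps from $n$ to $n+1$ at rate $\beta\Psi(\pi_t,n)$, and to $0$ at rate $1$. It exists, is unique, and has mean $\beta$ at all times [1, Theorem 1 and Proposition 2].

Under the **power of $d$ choices** ($d\ge2$), each ball samples a uniform ordered list of $d$ distinct neighbours and joins the first least loaded one. Then $hp_{kj}\le d$, and
$$\Psi(\sigma,n)=\sum_{r=0}^{d-1}\bar\sigma(n+1)^r\,\bar\sigma(n)^{d-1-r}. \tag{1}$$
Assumption (A) holds with $\delta\le d^3/h$. To see this, condition on the position of $j$ in the list and compare sampling with and without replacement.

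For this policy, the invariant law $\pi^\rho$ of mean $\rho$ is determined by the following recursion [1, Proposition 9]:
$$\bar\pi^\rho(n)=\rho\big(\bar\pi^\rho(n-1)^d-\bar\pi^\rho(n)^d\big),\qquad n\ge1. \tag{2}$$

### 1.2 Previous results

To my knowledge, the best results for this model are those of Sun and Robert [1], which follow the complete-graph study [2].

Suppose that $h\to\infty$, $\delta\to0$, $\langle L(0)\rangle\to\beta$ and $\mathbb E\,\mathrm{tv}(\Lambda_1(0),\pi_0)\to0$. Their main theorem [1, Theorem 2] states that $\Lambda_i(t)$ approaches $\pi_t$ in total variation and in mean, uniformly on bounded time intervals. It gives no rate, and it needs three further hypotheses:

1. $G$ is circulant and the initial law is translation invariant.
2. Only $o(h^2)$ vertices share a neighbour with a given vertex.
3. The initial loads have a uniformly bounded exponential moment.

Their results on the equilibrium of the finite system [1, Theorem 4 and Proposition 7] require $h\ge cN$ and have no rate.

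For the power of $d$ choices, they also show that $\pi^\beta$, rescaled by $\beta$, converges as $\beta\to\infty$ to the law of $\frac d{d-1}(1-U^{d-1})$, with $U$ uniform on $[0,1]$. This finite support property is an iterated limit, first in $N$ and then in $\beta$. They write that explicit error bounds "seem to be out of reach for the moment".

Related work treats models in which one particle moves at a time. Budhiraja, Mukherjee and Wu [3] prove finite-time limits for the supermarket model on graphs. Rutten and Mukherjee [4] prove steady-state convergence for that model on regular bipartite graphs, with an error that is a negative power of $\log h$. These are open systems, without conservation of mass. Koutsimpela and Magnanini [5] treat conservative systems on dense graphs, over bounded times. None of these results covers the present model.

### 1.3 New results

Put $W_i(t)=W(\Lambda_i(t),\pi_t)$ and $\varepsilon_0=(\mathbb E\langle W(0)^2\rangle)^{1/2}$. In Theorem 1, the pair $(L(0),\pi_0)$ may be random and is independent of the subsequent noise. The mean of $\pi_0$ is $\beta$ almost surely.

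**Theorem 1 (all policies, all regular graphs).** Assume (A) and fix $T<\infty$.

**(a)** Take any sequence of regular graphs with $h\to\infty$ and $\delta\to0$, with $B$, $\Psi$ and the law of $\pi_0$ fixed. If $\mathbb E\langle\mathrm{tv}(\Lambda(0),\pi_0)\rangle\to0$ and $\mathbb E\langle L(0)\rangle\to\beta$, then
$$\mathbb E\Big\langle\sup_{t\le T}W(t)\Big\rangle\to0 .$$

**(b)** If $\mathbb E\langle L(0)^4\rangle\le S$, then
$$\mathbb E\Big\langle\sup_{t\le T}W(t)\Big\rangle\le C(B,\beta,S,T)\,\big(\varepsilon_0+\delta+h^{-1/2}\big).$$

Under translation invariance, understood jointly with $\pi_0$ when $\pi_0$ is random, the average over urns equals the value at each urn. So (a) contains the main theorem of [1] and removes hypotheses 1–3. It applies, for example, to hypercubes and to graphs of large girth.

The rate in (b) is optimal. Take i.i.d. initial loads with a non-degenerate law $\pi_0$ having four moments. Cauchy–Schwarz gives $\varepsilon_0^2\le2h^{-1}\sum_n n^2\bar\pi_0(n)$, while the central limit theorem gives $\mathbb EW_i(0)\ge ch^{-1/2}$.

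The next two theorems concern the power of $d$ choices. Let $\lambda$ be the operator norm of $P$ on $\{f:\langle f\rangle=0\}$, and put
$$\gamma=1-\lambda^2,\qquad \Gamma=(2/\gamma)^{\alpha}.$$
There is an $\alpha=\alpha(d)$ such that both theorems hold whenever **$\gamma>0$ and $h\ge\Gamma$**.

**Theorem 2 (uniformity in time, and equilibrium).**

**(a)** Let $\pi_0$ be deterministic with a finite exponential moment, and suppose $\mathbb E\|L(0)\|^2\le S$. Then
$$\sup_{t\ge0}\mathbb E\langle W(t)\rangle\le C(d,\pi_0,S)\,\Gamma\Big(\varepsilon_0+\frac{(\log h)^{3/2}}{\sqrt h}\Big).$$

**(b)** In a stationary system with $\beta N$ balls,
$$\mathbb E\langle W(\Lambda,\pi^\beta)\rangle\le C(d)\,\Gamma\,(1+\beta)^2\,\frac{(\log h)^{3/2}}{\sqrt h}.$$

Let $A_j$ be the *age* of urn $j$, that is, the time since its clock last rang. Put
$$g(a)=\tfrac d{d-1}\big(1-e^{-(d-1)a}\big).$$

**Theorem 3 (the age determines the load).** In a stationary system with $\beta N>0$ balls,
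$$\mathbb E\,\Big\|\frac L\beta-g(A)\Big\|^2\le\Gamma\Big(\frac1\beta+\frac1h\Big). \tag{3}$$
Moreover, for every initial law,
$$\sup_{t\ge0}\mathbb E\|L(t)\|^2\le\Gamma\,\mathbb E\|L(0)\|^2. \tag{4}$$

Since $e^{-A_j}$ is uniform, $g(A_j)$ has the finite support law of [1]. Thus (3) is an error bound of the kind asked for there. On expander families it gives convergence as $\beta,h\to\infty$ at arbitrary relative speeds. In particular, the expected fraction of urns with more than $(\frac d{d-1}+\epsilon)\beta$ balls is at most $\Gamma\epsilon^{-2}(\beta^{-1}+h^{-1})$.

On expander families $\Gamma$ is bounded, so $h$ may grow arbitrarily slowly with $N$. The torus of [1] has $\gamma\ge c(h/N)^2$, so degrees $h\ge N^{1-c'}$ are covered for some $c'=c'(d)>0$. Theorems 2 and 3 do not cover bipartite graphs or the torus of logarithmic range. I do not know whether the logarithm in Theorem 2 is necessary.

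## 2. Two preliminary estimates

We write $|\cdot|_1$ for the unnormalised $\ell^1$ norm. Constants $C$ may change from line to line. In this section they depend only on $B$.

Let $\xi_{kj}\sim\mathrm{Bin}(L_k,p_{kj})$ be the number of balls sent to $j$ when $k$ rings. Expectations involving only $\xi_{kj}$ are conditional on the current state.

**Moments.** For $q\in\{2,4\}$,
$$\mathbb E\big[(L_j+\xi_{kj})^q-L_j^q\big]\le q(L_j+L_k)^{q-1}BL_k/h\le C(L_j^q+L_k^q)/h.$$
Summing over edges and applying Grönwall's lemma gives
$$\mathbb E\langle L(t)^q\rangle\le e^{Ct}\,\mathbb E\langle L(0)^q\rangle. \tag{5}$$
The same proof applies to the counts of any subset of the balls chosen at time $0$.

**Drift of the tails.** Let $X_j=(1_{\{L_j\ge n\}})_{n\ge1}\in\ell^1$, and let $e_n$ denote the unit vectors. A batch of $\xi$ balls adds $e_{L_j+1}+\dots+e_{L_j+\xi}$ to $X_j$. This differs from $\xi e_{L_j+1}$ by $2(\xi-1)^+\le2\min(\xi,\xi(\xi-1))$ in norm. Hence $X_j$ has drift
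$$-X_j+R_je_{L_j+1}+\varrho_j,\qquad R_j=\sum_kL_kp_{kj},\qquad\langle|\varrho|_1\rangle\le C\big\langle L\,(1\wedge L/h)\big\rangle. \tag{6}$$

## 3. Proof of Theorem 1

The difficult term is the product of the unbounded load $L_k$ with $\Delta_k=\mathrm{tv}(\Lambda_k,\pi_t)$. Truncating $L_k$ inside Grönwall's lemma is what requires exponential moments in [1]. Instead, we cap the error contributed by each urn, and use the symmetry of $P$ to replace $L$ by its local average.

In this section, constants depend on $B,\beta,T$.

### Step 1: a pathwise inequality

Put $r_t(n)=\beta\Psi(\pi_t,n)$ and
$$(\Omega_tx)(n)=-x(n)+r_t(n-1)\big(x(n-1)-x(n)\big),\qquad x(0):=1.$$
This map is affine and $(1+2\beta B)$-Lipschitz on $\ell^1$. The equation $\dot x=\Omega_tx$ is the forward equation, written for tails, of the chain with birth rates $r_t$ and rate-one resets. In particular $\bar\pi_t$ solves it.

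By (6),
$$X_j(t)=X_j(0)+\int_0^t\big(\Omega_sX_j(s)+u_j(s)\big)ds+M_j(t),$$
where $M_j$ is a martingale and $u_j=(R_j-r_t(L_j))e_{L_j+1}+\varrho_j$. Assumption (A) gives
$$|R_j-r_t(L_j)|\le\delta(PL)_j+B\,(P(L\Delta))_j+B\,|(PL)_j-\beta|.$$
Set $D_j(t)=\int_0^t|u_j|_1ds$. Since $|PL-\beta|\le W$,
$$\frac d{dt}\langle D\rangle\le C\big\langle\delta L+L\Delta+W+L(1\wedge L/h)\big\rangle. \tag{7}$$

Let $M_i^*=\sup_{t\le T}|(PM(t))_i|_1$. Applying $P$ to the equation for $X$, and then Grönwall's lemma, gives
$$\sup_{s\le t}W(s)\le C\big(W(0)+M^*+PD(t)\big). \tag{8}$$

Now let $\tau_j=\inf\{t:D_j(t)\ge1\}$. Let $\tilde X_j$ equal $X_j$ up to $\tau_j$ and solve $\dot x=\Omega_tx$ afterwards. Then $\tilde X_j$ is always the tail of a probability measure. It satisfies the equation for $X_j$ with $\int u_j$ and $M_j$ stopped at $\tau_j$.

Define $\tilde M^*$ as $M^*$, using these stopped martingales. As in (8),
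$$|(P\tilde X(t))_i-\bar\pi_t|_1\le C\big(W(0)+\tilde M^*+P(D(t)\wedge1)\big)_i.$$
The measure with tail $(P\tilde X(t))_i$ differs from $\Lambda_i(t)$ in total variation by at most $\sum_jP_{ij}1_{\{\tau_j\le t\}}\le(P(D(t)\wedge1))_i$. Since $\Delta\le1$, it follows that
$$\Delta\le C\,P(D\wedge1)+C\omega,\qquad\omega:=1\wedge(W(0)+\tilde M^*).$$
By the symmetry of $P$,
$$\langle L\cdot P(D\wedge1)\rangle=\langle PL\cdot(D\wedge1)\rangle\le\beta\langle D\rangle+\langle W\rangle .$$
Insert these two bounds and (8) into (7). Grönwall's lemma, followed by (8) again, gives
$$\Big\langle\sup_{t\le T}W(t)\Big\rangle\le C\big\langle W(0)+M^*+\delta L(0)\big\rangle+C\int_0^T\big\langle L\big(\omega+(1\wedge L/h)\big)\big\rangle\,dt. \tag{9}$$

### Step 2: the martingales

Give arrays $x=(x_i(n))$ the Hilbert norm $|x|_{\mathsf H}^2=\sum_{i,n}n^2x_i(n)^2$. Changing the entry $(j,n)$ of $X$ by one changes $PX$ by $nh^{-1/2}$ in this norm, and by $1$ in $\ell^1$.

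When $k$ rings, each ball sent to $j$ changes two entries of $X$, at levels at most $L_k+L_j$. By the triangle inequality and Cauchy–Schwarz, the expected squared $\mathsf H$-norm of the jump of $PX$ is at most
$$\frac4hL_k^2\sum_jp_{kj}(L_k+L_j)^2\le\frac Ch\big(L_k^4+(PL^4)_k\big).$$
Use $|x_i|_1^2\le2\sum_nn^2x_i(n)^2$ and Doob's inequality in each coordinate. This gives
$$\mathbb E\|M^*\|^2\le\frac Ch\int_0^T\mathbb E\langle L^4\rangle\,dt. \tag{10}$$

For $K\ge1$, we can instead split the moved balls into two classes and compensate each class separately. The first class consists of the balls whose origin and destination both have load at most $K$. For these, the preceding argument gives the bound $CK^4/h$.

The remaining balls move at total rate at most
$$\sum_kL_k1_{\{L_k>K\}}+BK\sum_j1_{\{L_j>K\}}\le(1+B)N\langle L1_{\{L>K\}}\rangle.$$
We bound their contribution and its compensator in $\ell^1$. Thus
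$$\mathbb E\langle M^*\rangle\le CK^2h^{-1/2}+C\int_0^T\mathbb E\langle L1_{\{L>K\}}\rangle\,dt. \tag{11}$$

Stopping only discards some of the entry changes, in a predictable way. Therefore (10) and (11) also hold for $\tilde M^*$.

### Step 3: conclusion

Part (b) follows from (5), (9) and (10), using Cauchy–Schwarz on $\mathbb E\langle L\omega\rangle$.

For (a), put $c_J=\mathbb E\sum_{n>J}\bar\pi_0(n)$, which tends to $0$ as $J\to\infty$. The hypotheses give
$$\mathbb E\langle(L(0)-J)^+\rangle=\mathbb E\langle L(0)\rangle-\mathbb E\langle L(0)\wedge J\rangle\to c_J.$$
Splitting the sum that defines $W$ at $J$ gives $\limsup\mathbb E\langle W(0)\rangle\le2c_J$. Hence $\mathbb E\langle W(0)\rangle\to0$.

Mark $L_j(0)\wedge J$ balls in each urn $j$. Write $L=L'+L''$, where $L'$ counts marked balls. The number of unmarked balls is conserved, and $L1_{\{L>K\}}\le2L''+4L'^2/K$. Applying (5) to $L'$ gives
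$$\limsup\,\sup_{t\le T}\mathbb E\langle L1_{\{L>K\}}\rangle\le2c_J+CJ^2/K.$$
The left side therefore tends to $0$ as $K\to\infty$. By (11), $\mathbb E\langle M^*\rangle\to0$ and $\mathbb E\langle\omega\rangle\to0$.

Finally, the integrand in (9) is at most $K\langle\omega\rangle+K^2/h+2\langle L1_{\{L>K\}}\rangle$. Pass to the limit along the sequence, and then let $K\to\infty$. ∎

## 4. Proof of Theorem 3

From now on the policy is the power of $d$ choices. Constants depend only on $d$ unless stated otherwise.

Loads and ages are dependent. We separate them with the following lemma, a variant of the Ledoux–Talagrand contraction principle [6].

**Lemma 4.** Let $(\chi_j)$ be independent and centred, with $|\chi_j|\le c$. Let $b\ge0$ be a deterministic vector. Let $f$ and $u\ge0$ be random vectors, depending arbitrarily on $\chi$, with $|f|\le b+u$. Then for $\theta>0$,
$$\mathbb E\langle\chi(Pf)^2\rangle\le\theta\,\mathbb E\|f\|^2+\frac{4c^2\|b\|^2}{\theta h}+4c\,\mathbb E\|u\|^2.$$

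*Proof.* The function $\phi_j(x)=\min(x^2,4(Pb)_j^2)$ is $4(Pb)_j$-Lipschitz. If $|Pf|_j>2(Pb)_j$, then $|Pf|_j\le2(Pu)_j$. So replacing $(Pf)^2$ by $\phi(Pf)$ costs at most $4c\,\mathbb E\|u\|^2$. It remains to bound
$$\mathbb E\sup_{v\in\mathbb R^V}\big[\langle\chi\,\phi(Pv)\rangle-\theta\|v\|^2\big].$$
The supremum is convex in $\chi$. We may therefore replace each $\chi_j$ by $c\epsilon_j$, where the $\epsilon_j$ are independent fair signs.

For real functions $F(v)$, $x(v)$, a $K$-Lipschitz $\phi$ and one fair sign $\epsilon$,
$$\mathbb E\sup_v[F+\epsilon\phi(x)]\le\tfrac12\sup_{v,v'}\big[F(v)+F(v')+K|x(v)-x(v')|\big]=\mathbb E\sup_v[F+\epsilon Kx].$$
Applying this in each coordinate gives the bound
$$\mathbb E\sup_v\big[4c\langle\epsilon\,(Pb)(Pv)\rangle-\theta\|v\|^2\big]=\frac{4c^2}\theta\mathbb E\|P(\epsilon\,Pb)\|^2=\frac{4c^2\|Pb\|^2}{\theta h}.$$
Since $\|Pb\|\le\|b\|$, the lemma follows. ∎

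### Step 1: the Lyapunov function

Start from a deterministic state $\ell$ with $\langle\ell\rangle=\beta>0$. Extend the clocks to negative times. Then at each time the ages $A_j$ are i.i.d. $\mathrm{Exp}(1)$. Note that $0\le g\le2$, $g'(a)=de^{-(d-1)a}$ and $\mathbb Eg(A_j)=\mathbb Eg'(A_j)=1$.

Let $\tau\ge1$, to be chosen later. No constant $C$ below depends on $\tau$. Define
$$y_j=e^{-d\tau}+g(A_j\wedge\tau),\qquad z_j=g'(A_j)1_{\{A_j<\tau\}}.$$
Then $\mathbb Ez_j\le1$ and $\mathbb Ey_j=e^{-d\tau}+\int_0^\tau de^{-da}\,da=1$. Also $e^{-d\tau}\le y_j\le3$, and $y_j\ge1$ when $A_j\ge\tau$. Put
$$Z=L-\beta g(A),\qquad w=Z/y,\qquad H(t)=\mathbb E\langle Z^2/y\rangle.$$
Then $\mathbb E\|Z\|^2\le3H$ and $\mathbb E\|L\|^2\le6H+8\beta^2$.

The key property is that **$w_j$ is increasing in $L_j$ and nonincreasing in $A_j$**. For $A_j\ge\tau$ this is immediate. For $A_j\le\tau$ it follows from $w_j=(L_j+\beta e^{-d\tau})/y_j-\beta$.

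Consequently, in any sampled list, the least loaded urn has a value of $w$ no larger than the youngest urn does. Let $q_{kj}$ be the probability, given the ages, that $j$ is the youngest urn in a list sampled by $k$. We have shown that
$$\sum_jp_{kj}w_j\le\sum_jq_{kj}w_j. \tag{12}$$

Fix $t$, and put $s=(t-\tau)^+$ and $\mathcal R=\beta+h^{-1}\mathbb E\|L(s)\|^2$. Note that $\beta^2/h\le\mathcal R$. Below, $\mathrm{Err}$ denotes any quantity bounded by
$$Ce^{-\tau}H(t)+e^{C\tau}\mathcal R.$$
The truncated ages $A_j(t)\wedge\tau$ depend only on the clocks in $(t-\tau,t]$. They are therefore independent of $L(s)$.

### Step 2: an envelope for $Z$

The arrivals at $j$ after time $s$ form a martingale plus a compensator, whose rate is at most $d(PL)_j$. Let $m_j^*$ be the supremum of the absolute value of this martingale on $[s,t]$. We have
$$\sum_j\mathbb E\xi_{kj}^2\le L_k+dL_k^2/h. \tag{13}$$
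Doob's inequality and (5) therefore give $\mathbb E\|m^*\|^2\le e^{C\tau}\mathcal R$.

For $s\le v\le t$ we have $L(v)\le L(s)+m^*+d\int_s^vPL$. Iterating gives $L(t)\le e^{d\tau P}(L(s)+m^*)$. Set $b=e^{d\tau P}L(s)+2\beta$, which is a function of $L(s)$, and $u=e^{d\tau P}m^*$. Then
$$|Z(t)|\le b+u,\qquad h^{-1}\mathbb E\|b\|^2+\mathbb E\|u\|^2\le e^{C\tau}\mathcal R. \tag{14}$$

### Step 3: the drift of $H$

The quantity $Z_j^2/y_j$ changes in three ways:

- Ageing changes it at rate $-2\beta g'(A_j)w_j-z_jw_j^2$.
- A ring at $j$ sets it to zero.
- An arrival of $\xi$ balls adds $2\xi w_j+\xi^2/y_j$.

By (12), (13) and (5), for almost every $t$,
$$H'\le-H+\mathbb E\langle-zw^2+2wQ\rangle+\mathrm{Err},\qquad Q_j=\sum_kL_kq_{kj}-\beta g'(A_j). \tag{15}$$

Let $F_k(a)=\sum_iP_{ki}1_{\{A_i>a\}}$. For $x\in\{\tau,\infty\}$ put
$$\zeta_k^x=h^{-1}+\sup_{0\le a<x}|F_k(a)-e^{-a}|\le2.$$
The Dvoretzky–Kiefer–Wolfowitz inequality [7] states that this supremum exceeds $r$ with probability at most $2e^{-2hr^2}$. Hence $\mathbb E(\zeta_k^x)^2\le C/h$. Moreover, $\zeta^\tau$ is independent of $L(s)$.

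For neighbours $k,j$ we have $hq_{kj}=dF_k(A_j)^{d-1}+O(1/h)$. It follows that
$$|hq_{kj}-g'(A_j)|\le C\zeta_k^\infty,\qquad|hq_{kj}-z_j|\le C\zeta_k^\tau+Ce^{-\tau}1_{\{A_j\ge\tau\}}.$$

Write $L_k=\beta g(A_k)+Z_k$ in the definition of $Q$. Use the first estimate for the first summand and the second estimate for the second. This gives $Q=z\,PZ+Q^{(1)}+Q^{(2)}$, where
$$|Q^{(1)}|\le C\big(P(|Z|\zeta^\tau)+\beta P\zeta^\infty+\beta|Pg(A)-1|\big),\qquad|Q^{(2)}|\le Ce^{-\tau}1_{\{A\ge\tau\}}P|Z|.$$

Now $|Z|\zeta^\tau\le b\zeta^\tau+2u$, with $b$ independent of $\zeta^\tau$. Also $\mathbb E\|Pg(A)-1\|^2\le1/h$. So (14) gives $\mathbb E\|Q^{(1)}\|^2\le e^{C\tau}\mathcal R$, and
$$2\mathbb E\langle wQ^{(1)}\rangle\le e^{-\tau}H+e^\tau\,\mathbb E\langle(Q^{(1)})^2/y\rangle\le\mathrm{Err}.$$
Since $|w_j|\le|Z_j|$ when $A_j\ge\tau$, we also have $2\mathbb E\langle wQ^{(2)}\rangle\le Ce^{-\tau}H$.

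Finally, $-zw^2+2zw\,PZ\le z(PZ)^2$. So (15) becomes
$$H'\le-H+\mathbb E\langle z(PZ)^2\rangle+\mathrm{Err}. \tag{16}$$

### Step 4: the spectral gap

Apply Lemma 4 twice, conditionally on $L(s)$ and with $\theta=e^{-\tau}$. First take $\chi=z-\mathbb Ez$ and $f=Z$. Then take $\chi=y-1$ and $f=PZ$, with envelope $Pb+Pu$. By (14),
$$\mathbb E\langle z(PZ)^2\rangle\le\mathbb E\|PZ\|^2+\mathrm{Err},\qquad\mathbb E\langle y(P^2Z)^2\rangle\le\mathbb E\|P^2Z\|^2+\mathrm{Err}. \tag{17}$$

The pointwise inequality $Z^2/y\ge2Z\,P^2Z-y(P^2Z)^2$ now gives
$$H\ge2\mathbb E\|PZ\|^2-\mathbb E\|P^2Z\|^2-\mathrm{Err}.$$
By the definition of $\gamma$, $\|P^2Z\|^2\le(1-\gamma)\|PZ\|^2+\langle Z\rangle^2$. Conservation of mass gives $\langle Z\rangle=\beta(1-\langle g(A)\rangle)$, so $\mathbb E[\langle Z\rangle^2]\le\beta^2/N\le\mathcal R$. Hence
$$(1+\gamma)\,\mathbb E\|PZ\|^2\le H+\mathrm{Err}.$$
With (16) and (17), this yields
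$$H'\le-\tfrac\gamma2H+Ce^{-\tau}H+e^{C\tau}\mathcal R.$$

### Step 5: conclusion

Take $C\ge1$ in the last display and choose $\tau=\log(4C/\gamma)$. For some $K\le(2/\gamma)^{C'}$,
$$H'(t)\le-\frac\gamma4H(t)+\frac KhH\big((t-\tau)^+\big)+K\Big(\beta+\frac{\beta^2}h\Big).$$
The function $H$ is bounded, because the number of balls is fixed. If $h\ge8K/\gamma$, variation of constants gives
$$\sup_tH(t)\le2H(0)+\frac{8K}\gamma\Big(\beta+\frac{\beta^2}h\Big),\qquad\limsup_{t\to\infty}H(t)\le\frac{8K}\gamma\Big(\beta+\frac{\beta^2}h\Big).$$

Since $\ell$ is integer valued, $\max(\beta,\beta^2)\le\|\ell\|^2$. Also $H(0)\le Ce^{d\tau}\|\ell\|^2$. For large enough $\alpha(d)$, the first bound therefore gives (4), after averaging over $\ell$.

Now draw $\ell$ from the stationary law. The probability that every clock has rung during $[0,t]$ tends to one. So $(L(t),A(t))$ converges to the stationary joint law of loads and ages, and the second bound gives (3). ∎

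## 5. Proof of Theorem 2

Until Section 5.4 the initial state $\ell$ is deterministic. Let $\mu_j(t)$ be the law of $L_j(t)$, let $m_j(t)$ be its mean, and put $\sigma=P\mu=\mathbb E\Lambda$. Define
$$S(t)=\mathbb E\|L(t)\|^2,\qquad v(t)=\frac1h\int_0^tS(s)\,ds.$$

### 5.1 Concentration without exponential growth in time

The dynamics is not monotone, because all balls of an urn see the same old state. We compare it with a monotone dynamics. The ingredients are the monotone coupling for $d$ choices [4, 8], the Crandall–Tartar principle [9], and martingale interpolation along a Wasserstein contraction, as in [10].

**Lemma 5.** Let $\kappa_k=\sup_n|\bar\Lambda_k(n)-\bar\sigma_k(n)|$, evaluated at time $t$. Then $\mathbb E\|\kappa\|^2\le Cv(t)$.

If $F_k=\sum_jP_{kj}f_{kj}(L_j(t))$, with deterministic functions $|f_{kj}|\le d$, then $\mathbb E\|F-\mathbb EF\|^2\le Cv(t)$.

*Proof.* In the *sequential* dynamics $\hat L$, loads are updated after each ball is placed.

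Suppose $x\le x'$, and add one ball to each state using the same list. If the ball joins $a$ in $x$, then either $x_a<x'_a$ or it also joins $a$ in $x'$. So the order is preserved. With common clocks and lists, $\hat L$ is therefore monotone in its initial state. It also conserves mass, so two states that differ by one extra ball do so forever. Hence its flow is $1$-Lipschitz in $\ell^1$.

Next compare the two dynamics at one ring of $k$, from the same state and with the same lists. The $r$th ball has the same destination unless its list meets one of the earlier sequential destinations. This has probability at most $d(r-1)/h$. The expected $\ell^1$ distance between the resulting states is thus at most $dL_k^2/h$.

The map from a state $x$ to its array of tails $X(x)$ is an $\ell^1$ isometry. So
$$G_s(x)=\mathbb E\big[X(\hat L(t-s))\mid\hat L(0)=x\big]$$
is $1$-Lipschitz. Dynkin's formula for $G_s(L(s))$ gives
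$$X(L(t))=G_0(\ell)+M+U.$$
Here $U$ is the time integral of the difference of the two generators applied to $G_s$, so $\mathbb E|U|_1\le dNv(t)$. The term $M$ is the final value of a martingale whose jump at a ring of $k$ has $\ell^1$ norm at most $2L_k$.

Now let $F_k=\sum_jP_{kj}f_{kj}(L_j(t))$, where the $f_{kj}$ are any $1$-Lipschitz maps from $\mathbb N$ to a Hilbert space. Then $F$ is an affine function of $X$. Its linear part $\mathcal T$ satisfies
$$\sum_k|(\mathcal Tx)_k|\le|x|_1,\qquad\sum_k|(\mathcal Tx)_k|^2\le|x|_1^2/h,$$
as one checks on unit arrays. Thus $\mathbb E\langle|\mathcal TM|^2\rangle\le4v(t)$ and $\mathbb E\langle|\mathcal TU|\rangle\le dv(t)$.

Let $\psi(r)=\min(r,r^2)$, so that $\psi(a+b)\le4a^2+2b$ for $a,b\ge0$. For an independent copy $F'$ of $F$, we obtain
$$\mathbb E\langle\psi(|F-F'|)\rangle\le Cv(t).$$

For the first claim, take $f_{kj}(l)=(1_{\{l\ge n\}})_{n\ge1}\in\ell^2$. The squared sup norm of $F_k-F_k'$ is then at most $\psi(|F_k-F_k'|)$. For the second claim, divide $f_{kj}$ by $2d$, so that $|F-F'|\le1$. In both cases Jensen's inequality finishes the proof. ∎

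### 5.2 A comparison inequality

Let $\mu=(\mu_j)$ and $\nu=(\nu_j)$ be any two families of laws. Put $\epsilon_j(n)=\operatorname{sgn}(\bar\mu_j(n+1)-\bar\nu_j(n+1))$. For $\varphi\in\{\mu,\nu\}$ define
$$\Theta_k(\varphi)=\sum_{j,n}P_{kj}\,\varphi_j(n)\,\Psi((P\varphi)_k,n)\,\epsilon_j(n).$$

**Lemma 6.** $\Theta_k(\mu)\le\Theta_k(\nu)$.

*Proof.* Draw independent uniform neighbours $j_1,\dots,j_d$ of $k$, and independent uniform variables $U_1,\dots,U_d$ on $[0,1]$. Put
$$x_r=\#\{n\ge1:\bar\mu_{j_r}(n)>U_r\},\qquad y_r=\#\{n\ge1:\bar\nu_{j_r}(n)>U_r\}.$$
Let $a$ and $b$ be the first minimisers of $x$ and $y$. By (1), $\Theta_k(\mu)=\mathbb E\epsilon_{j_a}(x_a)$ and $\Theta_k(\nu)=\mathbb E\epsilon_{j_b}(y_b)$.

If $x_a<y_a$, then $\epsilon_{j_a}(x_a)=-1$. If $x_b>y_b$, then $\epsilon_{j_b}(y_b)=1$. Otherwise $x_a\ge y_a\ge y_b\ge x_b\ge x_a$, so all four numbers are equal. Then $a$ and $b$ each minimise both lists, which forces $a=b$. In every case $\epsilon_{j_a}(x_a)\le\epsilon_{j_b}(y_b)$. ∎

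**Lemma 7.** Let $\pi_t$ be a McKean–Vlasov solution with mean $\rho$. Let each $\nu_j(t)$ be the law, of finite mean, of a chain with birth rates $\rho\Psi(\pi_t,\cdot)$ and rate-one resets. Put
$$\mathcal D=\langle W(\mu,\nu)\rangle,\qquad\Delta_k=W((P\nu)_k,\pi_t),\qquad c_j=\sum_n\nu_j(n)\Psi(\pi_t,n)\epsilon_j(n).$$
Then for almost every $t$,
$$\mathcal D'\le-\mathcal D+\langle(Pm-\rho)c\rangle+C\langle m\Delta\rangle+\eta,\qquad\eta:=C\sqrt{Sv}+CS/h.$$
The function $\eta$ does not depend on $\rho$, $\pi_t$ or $\nu$.

*Proof.* Differentiate the absolute values in $W$ term by term and use (6). This gives
$$\mathcal D'\le-\mathcal D+\frac1N\sum_k\mathbb E\Big[L_k\sum_jp_{kj}\epsilon_j(L_j)\Big]-\rho\langle c\rangle+CS/h.$$
By (1), $\Psi$ is Lipschitz for the sup distance between tails. Therefore
$$\sum_jp_{kj}\epsilon_j(L_j)=F_k+O(\kappa_k+1/h),\qquad F_k=\sum_jP_{kj}\Psi(\sigma_k,L_j)\epsilon_j(L_j).$$
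We have $\mathbb EF_k=\Theta_k(\mu)$ and $\langle m\rangle\le S$. By Lemma 5 and Cauchy–Schwarz, the average over $k$ above is at most $\langle m\Theta(\mu)\rangle+C\sqrt{Sv}+CS/h$. Finally, Lemma 6 gives $\Theta(\mu)\le\Theta(\nu)\le Pc+C\Delta$. ∎

The same differentiation applies to two McKean–Vlasov solutions of mean $\beta$. Lemma 6, for constant families, then shows that their distance satisfies $W'\le-W$. Hence
$$W(\pi_t,\pi^\beta)\le2\beta e^{-t}. \tag{18}$$

### 5.3 Relaxation from an arbitrary state

A spectral gap gives no strict contraction in $\ell^1$. To use the gap, we compare the system with all the equilibria $\pi^\rho$, in the spirit of Kruzhkov's entropies [11]. Integrating over $\rho$ turns $\ell^1$ distances into variances.

**Lemma 8.** Let $b=\langle\ell\rangle$ and $t_*=2\gamma^{-1}\log h$. Then
$$\langle W(\mu(t_*),\pi^b)\rangle\le\frac1h+\frac{4\|\ell\|^2}{\sqrt h}+\int_0^{t_*}\eta.$$

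*Proof.* The case $b=0$, with $\pi^0=\delta_0$, is trivial. Assume $b>0$.

For $f\ge0$ with $\langle f\rangle=b$, put $J_\rho(f)=\langle|f-\rho|\rangle-|b-\rho|$. This equals $2\langle(\rho-f)^+\rangle$ for $\rho\le b$, and $2\langle(f-\rho)^+\rangle$ for $\rho\ge b$. Hence
$$\int_0^\infty J_\rho(f)\,d\rho=\|f-b\|^2.$$

We claim that for every $\theta>0$,
$$\int_0^\infty(J_\rho(Pf)-\theta)^+d\rho\le(1-\gamma)\int_0^\infty(J_\rho(f)-\theta)^+d\rho. \tag{19}$$
If $\theta\ge J_b(f)$, both sides vanish, because $J_\rho(Pf)\le J_\rho(f)\le J_b(f)$.

Otherwise choose $\rho_-<b<\rho_+$ with $J_{\rho_\pm}(f)=\theta$, and put $\tilde f=(f\vee\rho_-)\wedge\rho_+$. Then
$$\langle\tilde f\rangle=b,\qquad\langle|f-\tilde f|\rangle=\theta,\qquad J_\rho(\tilde f)=(J_\rho(f)-\theta)^+.$$
It follows that $(J_\rho(Pf)-\theta)^+\le J_\rho(P\tilde f)$. Now (19) follows from $\|P\tilde f-b\|^2\le(1-\gamma)\|\tilde f-b\|^2$.

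Put $K_\rho(t)=\langle W(\mu(t),\pi^\rho)\rangle-|b-\rho|$, and note that $K_\rho\ge J_\rho(m)$. Apply Lemma 7 with $\nu_j=\pi_t=\pi^\rho$. Then $\Delta=0$ and $|c|\le1$, so
$$K_\rho'\le-K_\rho+J_\rho(Pm)+\eta.$$
With $\theta(t)=h^{-1}+\int_0^t\eta$, this implies
$$e^t(K_\rho(t)-\theta(t))^+\le(K_\rho(0)-\theta(0))^++\int_0^te^s\big(J_\rho(Pm(s))-\theta(s)\big)^+ds.$$
Let $\mathcal K(t)=\int_0^\infty(K_\rho(t)-\theta(t))^+d\rho$. Integrating over $\rho$ and using (19), we get
$$e^t\mathcal K(t)\le\mathcal K(0)+(1-\gamma)\int_0^te^s\mathcal K(s)\,ds. \tag{20}$$

To bound $\mathcal K(0)$, sum (2) to obtain $\rho(1-\bar\pi^\rho(n)^d)\le n$. Hence $1-\bar\pi^\rho(n)\le n/\rho$, and
$$K_\rho(0)\le\frac2N\sum_j\sum_{n=1}^{\ell_j}\big(1-\bar\pi^\rho(n)\big)\le2\min\big(b,\|\ell\|^2/\rho\big).$$
So $\mathcal K(0)\le4hb\|\ell\|^2\le4h\|\ell\|^4$. Also $\mathcal K$ is locally bounded, because $\int J_\rho(Pm)\,d\rho\le\|m\|^2$ is bounded. Grönwall's lemma applied to (20) gives
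$$\mathcal K(t_*)\le e^{-\gamma t_*}\mathcal K(0)\le4\|\ell\|^4/h.$$

By induction in (2), $\bar\pi^\rho(n)$ is nondecreasing in $\rho$. Hence $W(\pi^\rho,\pi^b)=|\rho-b|$, and $K_\rho\ge K_b-2(\rho-b)$ for $\rho\ge b$. Integrating gives $\mathcal K\ge\frac14((K_b-\theta)^+)^2$. Thus $K_b(t_*)\le\theta(t_*)+2\sqrt{\mathcal K(t_*)}$, which is the assertion. ∎

### 5.4 Completion of the proof

First we pass from $\sigma$ to $\Lambda$. For any law $\pi$ of mean $\beta$,
$$\langle W(\Lambda,\pi)\rangle=2\Big\langle\sum_n(\bar\pi(n)-\bar\Lambda(n))^+\Big\rangle+\langle\ell\rangle-\beta,$$
and $|\langle\ell\rangle-\beta|\le\langle W(\sigma,\pi)\rangle$. Splitting the sum at an integer $J$ and using Lemma 5 gives
$$\mathbb E\langle W(\Lambda,\pi)\rangle\le3\langle W(\sigma,\pi)\rangle+CJ\sqrt v+2\sum_{n>J}\bar\pi(n). \tag{21}$$

Now let the initial state be random, and put $\bar S=1+\sup_t\mathbb E\|L(t)\|^2$. We apply the preceding results conditionally on the state at the start of a time window of length at most $t_*$. For any such window, Cauchy–Schwarz gives
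$$\mathbb E\sqrt{v(t_*)}\le\sqrt{\bar St_*/h},\qquad\mathbb E\int_0^{t_*}\eta\le C\bar S\,t_*^{3/2}h^{-1/2}. \tag{22}$$

**Part (b).** By (3), $\bar S\le C\Gamma(1+\beta)^2$. The birth rates of the limit process are at most $d\beta$, so $\pi^\beta$ is stochastically dominated by a geometric law of mean $d\beta$. With $J=\lceil(1+d\beta)\log h\rceil$, the tail sum in (21) is at most $d\beta/h$. Lemma 8, (21) and (22) now give
$$\mathbb E\langle W(\Lambda,\pi^\beta)\rangle\le C\Gamma(1+\beta)^2t_*^{3/2}h^{-1/2}.$$
Increasing $\alpha$ by $2$ absorbs the factor $\gamma^{-3/2}$.

**Part (a).** Constants may now depend on $\pi_0$ and on the initial second-moment bound. By (4), $\bar S\le C\Gamma$.

Each $\pi_t$ is stochastically dominated by the convolution of $\pi_0$ with the same geometric law. So some $J\le C\log h$ makes the tail sum in (21) at most $1/h$ for every $\pi_t$. By (21) and (22), it remains to show that, for a suitable window ending at $t$,
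$$\mathbb E\langle W(\sigma,\pi_t)\rangle\le C\bar S\big(\varepsilon_0+t_*^{3/2}h^{-1/2}\big). \tag{23}$$

*The case $t\ge t_*$.* Use the window $[t-t_*,t]$. Here $b=\langle L(0)\rangle$, so $\mathbb E|b-\beta|\le\varepsilon_0$. By (18),
$$W(\pi^b,\pi_t)\le|b-\beta|+2\beta h^{-2}.$$
Lemma 8, (22) and the convexity of $W$ give (23).

*The case $t\le t_*$.* Use the window $[0,t]$, and apply Lemma 7 with $\rho=\beta$ and $\nu_j(0)=\delta_{L_j(0)}$. Then $\mathcal D(0)=0$.

The laws $(P\nu(t))_k$ and $\pi_t$ solve the same linear forward equation, whose birth rates are nonincreasing in $n$. Couple the two chains using common resets and common thinning for births. Births never increase their distance, and the first reset makes it zero. Hence
$$\Delta_k(t)\le e^{-t}W_k(0).$$

Let $\tilde m_j\le L_j(0)+d\beta$ be the mean of $\nu_j$. We have $|c|\le d$ and $|P\tilde m-\beta|\le\Delta$. Also
$$|(Pc)_k|\le\sum_n(P\nu)_k(n)\Psi(\pi_t,n)\le1+d\Delta_k.$$
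It follows that
$$\langle(Pm-\beta)c\rangle=\langle(m-\tilde m)Pc\rangle+\langle(P\tilde m-\beta)c\rangle\le\mathcal D+d\langle(1+m+\tilde m)\Delta\rangle.$$
Lemma 7 therefore gives
$$\mathcal D'\le Ce^{-t}\langle(1+m+\tilde m)W(0)\rangle+\eta.$$
By integration and Cauchy–Schwarz,
$$\mathbb E\mathcal D(t)\le C\sqrt{\bar S}\,\varepsilon_0+\mathbb E\int_0^{t_*}\eta.$$
Since $\langle W(\sigma,\pi_t)\rangle\le\mathcal D+\langle\Delta\rangle$, this proves (23). Increasing $\alpha$ as in part (b) completes the proof. ∎

## References

[1] W. Sun and P. Robert, *Analysis of large urn models with local mean-field interactions*, Electron. J. Probab. 24 (2019); arXiv:1802.05064. Statement numbers refer to the arXiv version.

[2] W. Sun, V. Simon, S. Monnet, P. Robert and P. Sens, *Analysis of a stochastic model of replication in large distributed storage systems: a mean-field approach*, arXiv:1701.00335.

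[3] A. Budhiraja, D. Mukherjee and R. Wu, *Supermarket model on graphs*, Ann. Appl. Probab. 29 (2019), 1740–1777.

[4] D. Rutten and D. Mukherjee, *Mean-field analysis for load balancing on spatial graphs*, arXiv:2301.03493.

[5] A. Koutsimpela and E. Magnanini, *Mean-field limits for stochastic particle systems on dense graphs*, arXiv:2606.11369.

[6] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[7] P. Massart, *The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality*, Ann. Probab. 18 (1990), 1269–1283.

[8] M. Luczak and C. McDiarmid, *On the power of two choices: balls and bins in continuous time*, arXiv:math/0508451.

[9] M. Crandall and L. Tartar, *Some relations between nonexpansive and order preserving mappings*, Proc. Amer. Math. Soc. 78 (1980), 385–390.

[10] Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009), 810–864.

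[11] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970), 217–243.
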